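\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmpl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\operatorname{M}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\bx}{\mathbf x}
\newcommand{\tp}{{\mathsf T}}

\begin{document}

\title{Full quivers defined by gluing alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Zariski closed algebra, over any field, has a faithful
representation whose image is defined by Frobenius proportional gluing alone,
with no double edges in the full quiver. We also determine how short the
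branches of such a quiver can be. If the radical has index of nilpotence $m$,
the answer is $m-1$ over an infinite field, whereas over a finite field the
best general bound is exactly $(m-1)^2$. Over an infinite field the
representation has polynomial degree, and we characterize the algebras for
which the scaling factors can be reduced to signs. The main tool is that an
associative algebra with a prescribed finite base can be represented so that
the base elements have pairwise disjoint supports.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the theory of full quivers, which Belov-Kanel, Rowen and
Vishne developed in \cite{BRV1}--\cite{BRV3} and applied to Specht's problem
and to representability in \cite{BRV4}, \cite{BRV5}. Let $F\subseteq K$ be
fields, with $K$ algebraically closed. An $F$-subalgebra of $\M_n(K)$ has the
same polynomial identities as its Zariski closure, so PI-theory leads one to
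the {\bf Zariski closed} algebras. For $F$ infinite these are the finite
dimensional $K$-algebras. For $F$ finite they form a much wider class.

A Zariski closed algebra $A$ can be put in block triangular form, with its
radical $J$ above the diagonal. The {\bf full quiver} has a vertex for each
diagonal block and an arrow for each nonzero block above the diagonal. It also
records {\it gluing}: one block may be a scalar multiple of another, possibly
after a Frobenius twist. In general the entries of $J$ satisfy longer relations
as well, and then the gluing does not determine the algebra. The problem is to
find a representation in which it does.

The following results are given in \cite[Theorems 1.1--1.4]{BRV2}.
\begin{enumerate}
\item[(a)] Over an infinite field, the closure of a representable affine
algebra has a full quiver with only proportional gluing. This quiver may have
double edges, so that a block may be a sum of several labels;
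cf.~\cite[Example 6.9]{BRV2}.
\item[(b)] Over an infinite field, double edges can be avoided for relatively
free affine algebras.
\item[(c)] Over any field, a relatively free affine algebra has a full quiver
with only Frobenius proportional gluing.
\item[(d)] If no condition is placed on the gluing, the longest branch can be
given length $m-1$, where $m$ is the index of nilpotence of $J$.
\end{enumerate}
The abstract of \cite{BRV2} announces (c) for all representable algebras, and
the First Canonization Theorem of \cite{BRV5} is worded for all representable
affine algebras. However, the latter is quoted without proof from
\cite[Theorem 6.12]{BRV2}, which assumes that the algebra is relatively free.
We know of no earlier proof without that assumption.

We call a faithful representation {\bf binomial} if its image consists of
{\it all} the block triangular matrices that satisfy its gluing relations
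(Definition~\ref{binom}). Each block then carries a single label, so there are
no double edges. Our first result needs no hypothesis on the algebra or on the
field.

\begin{thm}[cf.~Corollary~\ref{all}]\label{A}
Every Zariski closed algebra, over an arbitrary field, has a binomial
representation.
\end{thm}

The best form one could ask for would combine this with (d). Write $\ell(A)$
for the least possible length of the longest branch in a binomial
representation of $A$. Always $\ell(A)\ge m-1$. Equality holds over infinite
fields, but it fails over every finite field, and we find the exact bound.

\begin{thm}[cf.~Theorem~\ref{length} and Example~\ref{sharp}]\label{B}
If $F$ is infinite, or if $J$ is finite or connected, then $\ell(A)=m-1$. In
all cases $\ell(A)\le (m-1)^2$. This bound is attained, by a commutative local
algebra, for every finite field $F$ and every $m$.
\end{thm}

In fact Theorem~\ref{length} expresses $\ell(A)$ intrinsically, in terms of
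filtrations of $J$. Our representations are given by polynomials, but quadratic
growth in $m$ persists even if arbitrary embeddings are permitted
(Proposition~\ref{abstract}).

\begin{thm}[cf.~Theorems~\ref{degree} and~\ref{signs}]\label{C}
Let $F$ be infinite. Then $A$ has a binomial representation of degree at most
$100\,m^2(\dim_KA)^9$ whose longest branch has length $m-1$. The algebra $A$
has a binomial representation with all scaling factors equal to $\pm1$
(equal to $1$, in positive characteristic) if and only if it has a split form
over the prime field.
\end{thm}

These theorems rest on a statement which does not involve the radical at all.

\begin{thm}[cf.~Theorem~\ref{core}]\label{D}
Let $N$ be an associative algebra over a commutative ring $C$, free with base
$b_1,\dots,b_d$. Then $N$ embeds in $\M_n(C)$, with $n\le100(d+1)^8$, in such a
way that the images of $b_1,\dots,b_d$ have pairwise disjoint supports.
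\end{thm}

The embedding here need not preserve a unit element. The natural approach,
taken in \cite[\S6.2]{BRV2}, is to duplicate vertices and split arrows. As
\cite[Example 6.7]{BRV2} shows, this can destroy relations of the algebra. We
proceed differently. We first allow rows and columns to be changed
independently, by multiplying matrices through a sandwich matrix, as in
Munn's algebras \cite{M}. We then take many small representations and let them
cancel one another's unwanted entries, according to the incidences of a finite
affine plane. The passage to finite base fields uses Ore's division algorithm
for additive polynomials \cite{O}.

The proofs do not use (a)--(d). We do not treat the further assertion of
\cite[Theorem 1.2]{BRV2}, that branches are proportionally permuted in the
relatively free case. We also do not know the optimal degree in
Theorem~\ref{C}; we show only that it is at least quadratic in the dimension.

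\section{Review of Zariski closed algebras}

Throughout, $A\subseteq\M_n(K)$ is a Zariski closed $F$-subalgebra, containing
the identity matrix except in Remark~\ref{nounit}. Its radical is $J$, and $m$
is the least integer with $J^m=0$. We put $q=|F|$ when $F$ is finite, and $q=1$
otherwise. For $F$ infinite, the closed $F$-subspaces are just the
$K$-subspaces.

We write $H^\circ$ for the identity component of a closed additive group $H$;
thus $J^\circ$ is an ideal of $A$. We use freely that a homomorphism of
algebraic groups has closed image, and maps the identity component onto that of
the image \cite[\S7.4]{H}. Except in \S\ref{ss:abstract}, a
{\bf representation} of $A$ is an $F$-algebra homomorphism to a matrix algebra
over $K$ which is {\bf regular}, i.e., given by polynomials in the entries.
For $F$ infinite, this means that it is $K$-linear.

\subsection{Wedderburn block form and gluing}

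For a matrix $B$, let $B^{[s]}$ be obtained by raising each entry to the power
$s$. We need two known results.

\begin{thm}[{\cite[Theorems 3.33 and 5.14]{BRV1}}]\label{wbf}
After conjugation, $A=S\oplus J$, where $J$ consists of the strictly upper
block triangular elements of $A$, and the subalgebra
$S\cong\prod_{u=1}^k\M_{n_u}(F_u)$ is block diagonal. Each $F_u$ is $K$ or a
finite extension of $F$. Each diagonal block of
$(\alpha_1,\dots,\alpha_k)\in S$ equals $\alpha_u^{[q^j]}$, with $u$ and
$j\ge0$ depending only on the block, and every $\alpha_u$ itself occurs.
\end{thm}

This is the {\bf Wedderburn block form}, in which we assume $A$ is given. A
{\bf $q$-polynomial} is a polynomial $\sum c_{ij}\lambda_i^{q^j}$ with
$c_{ij}\in K$ and $j\ge0$.

\begin{prop}[{\cite[Proposition 4.7 and Theorem 4.10]{BRV1}; cf.~\cite[\S2.1]{BRV2}}]\label{qpol}
Every closed $F$-subspace of $K^n$ is the zero set of a family of
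$q$-polynomials.
\end{prop}

Write $B_{rs}$ for the $(r,s)$ block of a matrix. The full quiver has an arrow
$r\to s$, for $r<s$, when $B_{rs}$ is not identically zero on $J$. A
{\bf branch} is a maximal path, and its {\bf length} is its number of arrows.

\begin{defn}\label{binom}
An algebra in Wedderburn block form is in {\bf binomial form} if its radical is
the set of all strictly upper block triangular matrices over $K$ satisfying
some system of relations
\begin{equation}\label{glue}
B_{rs}=0,\qquad B_{rs}^{[q']}=\nu B_{r's'}^{[q'']},
\end{equation}
where $q',q''$ are powers of $q$ and the {\bf scaling factors} $\nu$ lie in
$K^\times$. A representation is {\bf binomial} if it is faithful and its image
is in binomial form.
\end{defn}

The second relation in \eqref{glue} is the proportional Frobenius gluing of
\cite{BRV2}. We allow $(r,s)=(r',s')$, which describes arrows of finite type.

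\subsection{Split filtrations}

\begin{defn}
A {\bf filtration} of {\bf length} $\ell$ is a chain of closed ideals
$J=I_1\supseteq I_2\supseteq\dots\supseteq I_{\ell+1}=0$ of $A$, such that
$I_iI_j\subseteq I_{i+j}$ (where $I_j=0$ for $j>\ell$). It is {\bf split} if
every $I_j\cap J^\circ$ is connected.
\end{defn}

\begin{lem}\label{prod}
If $H,H'$ are closed $F$-subspaces of $\M_n(K)$, then the additive span $HH'$
of their products is closed. It is connected if $H$ or $H'$ is connected.
\end{lem}

\begin{proof}
This is clear for $F$ infinite, so let $F$ be finite. A sum of closed connected
subgroups equals any finite subsum of maximal dimension, and hence is closed
and connected. This applies to $H^\circ H'=\sum_{b\in H'}H^\circ b$, and
likewise to $H(H')^\circ$. Modulo these two groups, $HH'$ is spanned over $F$
by the finitely many products of coset representatives, and thus is finite.
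\end{proof}

\begin{prop}\label{exist}
There is a split filtration of length $(m-1)^2$. If $F$ is infinite, or if $J$
is finite or connected, there is one of length $m-1$.
\end{prop}

\begin{proof}
For the second assertion take $I_j=J^j$. If $J$ is connected, as it is for $F$
infinite, then so are its powers, by Lemma~\ref{prod}. If $J$ is finite then
$J^\circ=0$.

For the first assertion we may assume $m\ge2$. Give $J$ weight $1$ and
$J^\circ$ weight $m-1$. Let $I_j$ be the sum of all products of copies of $J$
and $J^\circ$ having total weight at least $j$. A nonzero product has at most
$m-1$ factors, so by Lemma~\ref{prod} this is a filtration of length $(m-1)^2$.
If $j\le m-1$, then $I_j\supseteq J^\circ$. If $j\ge m$, then every nonzero
product in $I_j$ has a factor $J^\circ$, so $I_j$ is connected and lies in
$J^\circ$. In both cases $I_j\cap J^\circ$ is connected.
\end{proof}

\section{Separating the supports of a base}

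In this section $C$ is any nonzero commutative ring, and $N$ is an associative
$C$-algebra, not necessarily unital, which is free with base $b_1,\dots,b_d$,
where $d\ge1$. Let $x_1,\dots,x_d$ be the coordinate functions. We are given
integer {\bf weights} $0\le w_t\le\ell$ such that
\begin{equation}\label{wt}
x_s(b_tb_{t'})\ne0\quad\Longrightarrow\quad w_s\ge w_t+w_{t'}.
\end{equation}
One may always take $\ell=0$ and all $w_t=0$.

We also fix a multiplicatively closed set $\Theta\subseteq C$, containing $0$
and $1$, such that every element of $C$ is a sum of elements of $\Theta$. The
main case is $\Theta=C$. The other cases we need are $\{0,\pm1\}\subset\Z$ and
$\{0,1\}\subseteq\F_p$. A {\bf label} is a linear form $\nu x_t$ with
$\nu\in\Theta$. We view a linear map from $N$ to matrices as a matrix of linear
forms.

\begin{thm}\label{core}
There are a finite set $V$, a function $h\colon V\to\{0,\dots,\ell\}$, and an
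algebra homomorphism $\pi\colon N\to\M_V(C)$ such that:
\begin{enumerate}
\item[(i)] every entry $\pi_{vv'}$ is a label;
\item[(ii)] every $x_t$ is an entry of $\pi$;
\item[(iii)] if $\pi_{vv'}=\nu x_t\ne0$, then $h(v')\ge h(v)+w_t$.
\end{enumerate}
When $\Theta=C$, one can take $|V|\le100(\ell+1)^2(d+1)^8$.
\end{thm}

By (ii) the map $\pi$ is injective, and by (i) the matrices $\pi(b_t)$ have
disjoint supports. Thus Theorem~\ref{D} is the case $\ell=0$.

\subsection{Sandwich pairs}

\begin{defn}
A {\bf sandwich pair} $(X,G)$ consists of a square matrix $X$ of linear forms
on $N$ and a matrix $G$ over $C$ of the same size, together with a
{\bf row height} $h^-(i)$ and a {\bf column height} $h^+(i)$ in
$\{0,\dots,\ell\}$ for each index $i$, such that:
\begin{enumerate}
\item[(S1)] $X(ab)=X(a)\,G\,X(b)$ for all $a,b\in N$;
\item[(S2)] if $x_t$ occurs in $X_{ij}$, then $h^+(j)\ge h^-(i)+w_t$;
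\item[(S3)] if $G_{ji}\ne0$, then $h^+(j)\le h^-(i)$.
\end{enumerate}
\end{defn}

Direct sums of sandwich pairs are sandwich pairs. The next lemma shows that
the matrix $G$ can always be removed.

\begin{lem}\label{unsand}
Let $(X,G)$ be a sandwich pair in which every entry of $X$ is a label and every
$x_t$ is an entry. Then there are $V,h,\pi$ satisfying {\rm(i)--(iii)}. When
$\Theta=C$, the size of $V$ exceeds the number of nonzero entries of $G$ by
$2d$.
\end{lem}

\begin{proof}
Adjoin an index $*$, whose row and column in $X$ are zero, with $h^+(*)=0$ and
$h^-(*)=\ell$. For each $t$ choose $i_t,j_t$ with $X_{i_tj_t}=x_t$. Put
$G_{*,i_t}=G_{j_t,*}=1$, the other new entries of $G$ being $0$. This is still
a sandwich pair, and $G$ has gained at most $2d$ nonzero entries.

Now write
\[
G=\sum_{v\in V}\nu_v\,e_{j(v),i(v)},\qquad \nu_v\in\Theta,
\]
using only positions where $G$ is nonzero, and a single term for each entry
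lying in~$\Theta$. Define
\[
\pi_{vv'}=\nu_vX_{i(v),j(v')},\qquad h(v)=h^+(j(v)).
\]
Then by (S1),
\[
\sum_{v'}\pi_{vv'}(a)\pi_{v'v''}(b)
=\nu_v\bigl(X(a)GX(b)\bigr)_{i(v),j(v'')}=\pi_{vv''}(ab),
\]
so $\pi$ is a homomorphism. Property (i) is clear. For (ii), take $v$ and $v'$
corresponding to the positions $(*,i_t)$ and $(j_t,*)$. Finally, if
$\pi_{vv'}=\nu x_t\ne0$, then (S2) and (S3) give
$h(v')\ge h^-(i(v))+w_t\ge h(v)+w_t$. If fewer than $2d$ entries were added to
$G$, we may pad $V$ with indices whose rows and columns are zero.
\end{proof}

\subsection{Elementary pairs}

Our building blocks display one coordinate in a corner, and have labels
throughout the row and the column of that corner.

\begin{lem}\label{elem}
Let $1\le s\le d$ and $0\le\eta\le\ell-w_s$. There is a sandwich pair whose
indices are $0$ and at most $2d$ {\bf inner} indices, with these properties:
\begin{enumerate}
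\item[(i)] $X_{00}=x_s$, and each entry in row $0$ or column $0$ is zero or one
of the $x_t$;
\item[(ii)] $h^-(0)=\eta$ and $h^+(0)=\eta+w_s$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $T=\{t:w_t\le w_s\}$, and let $\bx$ be the column $(x_t)_{t\in T}$. Define
$T\times T$ matrices by
\[
L(a)_{tt'}=x_t(ab_{t'}),\qquad R(a)_{tt'}=x_{t'}(b_ta),\qquad
D_{tt'}=x_s(b_tb_{t'}).
\]
By \eqref{wt}, the $b_t$ with $t\notin T$ span an ideal, and $L,R$ are the
regular representations of the quotient. Thus $L$ and $R$ are multiplicative,
and
\[
\bx(ab)=L(a)\bx(b),\qquad \bx(ab)^\tp=\bx(a)^\tp R(b),\qquad
x_s(ab)=\bx(a)^\tp D\,\bx(b).
\]
Moreover $DL(a)=R(a)D$, since both have $(t,t')$ entry $x_s(b_tab_{t'})$. Put
\[
X=\begin{pmatrix}x_s&\bx^\tp&0\\0&R&-DL\\ \bx&0&L\end{pmatrix},\qquad
G=\begin{pmatrix}0&0&0\\0&1&D\\0&0&1\end{pmatrix}.
\]
Then
\[
X(a)G=\begin{pmatrix}0&\bx(a)^\tp&\bx(a)^\tp D\\0&R(a)&0\\0&0&L(a)\end{pmatrix},
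\]
and multiplying by $X(b)$ gives $X(ab)$, by the identities above.

The inner indices form two copies of $T$. Give the index $t$ both heights
$\eta+w_t$ in the first copy, and both heights $\eta+w_s-w_t$ in the second.
Give $0$ the heights in (ii). Condition (S2) holds with equality in row $0$ and
column $0$. By \eqref{wt}, if $x_r$ occurs in the $(t,t')$ entry of $R$, $L$ or
$DL$, then respectively
\[
w_{t'}\ge w_t+w_r,\qquad w_t\ge w_r+w_{t'},\qquad w_s\ge w_t+w_r+w_{t'}.
\]
These are the remaining cases of (S2). Likewise $D_{tt'}\ne0$ implies
$w_s\ge w_t+w_{t'}$, which gives (S3).
\end{proof}

We call this the {\bf elementary pair of type $(s,\eta)$}, and we number its
inner indices by a subset of $\{1,\dots,2d\}$.

\subsection{Cancelling the inner entries}

Only the inner entries of an elementary pair may fail to be labels. A term
$\nu x_t$ in such an entry can be cancelled against the corner of a second
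pair, by one row operation and one column operation. The second pair has inner
entries of its own, so we must arrange that each pair serves many others. This
is the role of the affine plane.

\begin{proof}[Proof of Theorem~\ref{core}]
Choose $g\ge1$ such that each inner entry of each elementary pair can be
written as
\begin{equation}\label{gamma}
X_{ij}=-\sum_{t=1}^d\sum_{\kappa=1}^g\gamma_{ijt\kappa}\,x_t,\qquad
\gamma_{ijt\kappa}\in\Theta,
\end{equation}
where $\gamma_{ijt\kappa}=0$ if $x_t$ does not occur in $X_{ij}$. For
$\Theta=C$ take $g=1$. Let $\Sigma$ be the set of quadruples
\[
\sigma=(i,t,\eta,\kappa),\qquad 1\le i\le2d,\quad 1\le t\le d,\quad
0\le\eta\le\ell-w_t,\quad 1\le\kappa\le g.
\]
Identify $\Sigma$ with a subset of a finite field $\E$ of characteristic $2$,
with $|\E|<2|\Sigma|$. (This field serves only for indexing.)

\smallskip
{\it Step 1: The incidence structure.} Let $U=(\Z/3\Z)\times\Sigma\times\E$.
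For $u=(\epsilon,\sigma_0,\beta)\in U$, call $\epsilon$ the {\bf layer} of $u$.
Let $(X^u,G^u)$ be the elementary pair of type $(t,\eta)$, where $t$ and $\eta$
are the second and third components of $\sigma_0$. Denote its coefficients in
\eqref{gamma} by $\gamma^u_{ijt\kappa}$. For $\sigma\in\Sigma$ put
\[
u^\sigma=(\epsilon+1,\ \sigma,\ \beta+\sigma_0\sigma)\in U.
\]
One may think of $u^\sigma$ as the line of slope $-\sigma$ through the point
$(\sigma_0,\beta)$. The element $u^\sigma$ determines $\sigma$. Also,
\begin{equation}\label{plane}
\text{if $u\ne u'$, then $u^\sigma=(u')^\sigma$ for at most one $\sigma$,}
\end{equation}
because two distinct polynomials of degree at most $1$ agree at no more than
one point of $\E$.

\smallskip
{\it Step 2: Row and column operations.} Let $(X^0,G^0)$ be the direct sum of
all the pairs $(X^u,G^u)$, with indices written $(u,i)$. Call
$\sigma=(i,t,\eta,\kappa)$ {\bf active} for $u$ if $i$ is an inner index of
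$X^u$ with row height $\eta$. Define matrices $P,Q$ over $C$ as follows. For
each $u$, each $\sigma=(i,t,\eta,\kappa)$ active for $u$, and each inner index
$j$ of $X^u$, put
\[
P_{(u,i),(u^\sigma,0)}=1,\qquad Q_{(u^\sigma,0),(u,j)}=\gamma^u_{ijt\kappa}.
\]
All other entries are zero. The nonzero entries of $P$ and of $Q^\tp$ have an
inner row index and a column index which is not inner. Hence $P^2=Q^2=0$, and
therefore
\[
X=(1+P)X^0(1+Q),\qquad G=(1-Q)G^0(1-P)
\]
satisfy (S1).

We keep the heights of $(X^0,G^0)$. A nonzero entry of $P$ joins two indices of
equal row height. If $Q_{(u^\sigma,0),(u,j)}\ne0$, then $x_t$ occurs in
$X^u_{ij}$, so by (S2),
\[
h^+(u^\sigma,0)=\eta+w_t=h^-(u,i)+w_t\le h^+(u,j).
\]
Thus a nonzero entry $Q_{\mu\mu'}$ always has $h^+(\mu)\le h^+(\mu')$. It
follows that (S2) and (S3) pass from $(X^0,G^0)$ to $(X,G)$.

\smallskip
{\it Step 3: The entries of $X$ are labels.} We examine the $(u,u')$ block of
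\[
X=X^0+PX^0+X^0Q+PX^0Q.
\]
The first and last summands can contribute only when $u$ and $u'$ have the same
layer. The second can contribute only when the layer of $u'$ is one more than
that of $u$, and the third only when it is one less. These cases are mutually
exclusive modulo $3$.

In the block of $PX^0$, each row is zero or is row $0$ of $X^{u'}$. In the
block of $X^0Q$, each column is column $0$ of $X^u$, multiplied by an element
of $\Theta$. In both cases the entries are labels, by Lemma~\ref{elem}(i).

The block of $PX^0Q$ has entries
\begin{equation}\label{pxq}
\sum_{u''\in U}P_{(u,i),(u'',0)}\;X^{u''}_{00}\;Q_{(u'',0),(u',j)},
\end{equation}
which vanish unless $i$ and $j$ are inner. If $u\ne u'$, then by \eqref{plane}
this sum has at most one nonzero term, so it is a label; and $X^0$ contributes
nothing. If $u=u'$, the sum runs over $u''=u^\sigma$, where
$\sigma=(i,t,\eta,\kappa)\in\Sigma$ and $\eta=h^-(u,i)$. By (S2), every $x_t$
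occurring in $X^u_{ij}$ satisfies $\eta+w_t\le\ell$, so no term of
\eqref{gamma} is missed. Hence \eqref{pxq} equals
$\sum_{t,\kappa}\gamma^u_{ijt\kappa}x_t=-X^u_{ij}$.

The diagonal block of $X$ at $u$ is therefore $X^u$ with its inner entries
erased. So all entries of $X$ are labels, and every $x_t$ appears as a corner.
Lemma~\ref{unsand} now provides $V$, $h$ and $\pi$.

\smallskip
{\it Step 4: Counting.} Let $\Theta=C$. Then $|\Sigma|\le2d^2(\ell+1)$, so
$|U|\le6|\Sigma|^2\le24d^4(\ell+1)^2$. At most $2d^2$ elements $\sigma$ are
active for a given $u$. The summand $(1-Q)G^u(1-P)$ of $G$ involves only the
inner indices of $u$ and the indices $(u^\sigma,0)$ with $\sigma$ active. Hence
it has at most $(2d+2d^2)^2$ nonzero entries, and
\[
|V|\le96(\ell+1)^2d^6(d+1)^2+2d\le100(\ell+1)^2(d+1)^8.\qedhere
\]
\end{proof}

\begin{rem}
For $C=\F_p$ and $\Theta=\{0,1\}$, the theorem realizes any finite dimensional
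algebra, with any base, by $0$--$1$ matrices with disjoint supports. Real
matrix algebras spanned by such matrices were studied by Davis \cite{D}, in
connection with reduced incidence algebras.
\end{rem}

\section{Coordinates on the radical}

When $F$ is finite, $J$ need not be a vector space over $K$. In this section we
attach to it a finite dimensional $K$-algebra with a distinguished base, to
which Theorem~\ref{core} applies. We assume here that $A$ is {\bf basic}, i.e.,
all $n_u=1$. Thus $S=F_1\times\dots\times F_k$, with primitive idempotents
$e_1,\dots,e_k$. We fix a split filtration $(I_j)$ of length $\ell$.

A {\bf character} of $S$ is a map $\alpha\mapsto\alpha_u^{q^j}$ with $j\ge0$. A
function $y$ on a sub-bimodule of $J$ is {\bf homogeneous} of {\bf degree}
$(\chi,\chi')$, where $\chi,\chi'$ are characters, if
\[
y(\alpha a\beta)=\chi(\alpha)\,y(a)\,\chi'(\beta)\qquad(\alpha,\beta\in S).
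\]
By Theorem~\ref{wbf}, the matrix entries are homogeneous.

\subsection{Homogeneous coordinates}

\begin{prop}\label{coord}
There are homogeneous, regular, $F$-linear functions $y_1,\dots,y_r$ on $J$,
with weights $1\le w(y_i)\le\ell$, and fields $E_i$, each equal to $K$ or
finite over $F$, such that
\[
(y_1,\dots,y_r)\colon J\longrightarrow E_1\times\dots\times E_r
\]
is an isomorphism of varieties, and $I_j$ is the zero set of those $y_i$ with
$w(y_i)<j$.
\end{prop}

\begin{proof}
It suffices to treat each Peirce component $H=e_uJe_v$, filtered by
$H_j=e_uI_je_v$. For $F$ infinite, take the coordinates in a $K$-base adapted
to this flag. So let $F$ be finite. The group
$H_j\cap H^\circ=e_u(I_j\cap J^\circ)e_v$ is connected, and hence equals
$H_j^\circ$.

\smallskip
{\it Step 1: The finite part} (compare \cite[Lemma 6.1]{BRV2}). If $F_u$ or
$F_v$ is $K$, then $H$ is connected, since each $a\in H$ lies on the connected
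group $F_ua$ or $aF_v$.

Otherwise $F_u\otimes_FF_v$ is a product of copies of the compositum
$E=F_uF_v$, with projections $\alpha\otimes\beta\mapsto\alpha\beta^{q^i}$. All
bimodules are then semisimple, so we can choose finite sub-bimodules $D_j$ with
$H_j=D_j\oplus(H_j^\circ+H_{j+1})$. Since $H_j^\circ\cap H_{j+1}=H_{j+1}^\circ$,
descending induction gives
\[
H_j=H_j^\circ\oplus D_j\oplus\dots\oplus D_\ell .
\]
Decompose $D_j$ into simple bimodules. Each of these provides a homogeneous
coordinate with values in $E$, to which we give weight $j$. The projections of
$H$ onto its summands are regular, because $H$ is a finite disjoint union of
cosets of $H^\circ$. It remains to find coordinates on $H^\circ$.

\smallskip
{\it Step 2: A module of functions.} Let $K\{\tau\}$ be the twisted polynomial
ring with $\tau c=c^q\tau$. It is left Euclidean, hence left Noetherian, and it
acts on functions by $\tau y=y^q$. Let $\LL$ be the module of functions on
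$H^\circ$ generated by the matrix entries. It is the direct sum of its
homogeneous components. Let $\LL_j$ be the submodule of functions vanishing on
$H_{j+1}^\circ$. It is stable under $F_u^\times\times F_v^\times$, and hence
graded. Note that $\LL_0=0$ and $\LL_\ell=\LL$.

The finitely generated graded module $\LL_j/\LL_{j-1}$ consists of functions on
the connected group $H_j^\circ$. It is torsion-free: if $f(\tau)y=0$ with
$f\ne0$, then $y$ takes finitely many values on $H_j^\circ$, and so vanishes
there.

We claim that this module has a homogeneous base. Take homogeneous generators
$z_1,z_2,\dots$, as few as possible. If they are dependent, there is a
nontrivial relation $\sum f_i(\tau)z_i=0$ all of whose terms have the same
degree. Choose the generators and such a relation so as to minimize
$\sum_{f_i\ne0}(1+\deg f_i)$. By torsion-freeness at least two of the $f_i$ are
nonzero. Say $f_1$ and $f_2$ have leading terms $c_1\tau^{a}$ and
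$c_2\tau^{b}$, with $a\le b$. Since the Frobenius map is injective, $z_1$ and
$\tau^{b-a}z_2$ have the same degree. Choose $c\in K$ with $c_1c^{q^a}=c_2$,
and replace $z_1$ by $z_1+c\tau^{b-a}z_2$. This replaces $f_2$ by
$f_2-f_1c\tau^{b-a}$, which is zero or of lower degree, and leaves the other
$f_i$ unchanged. This contradicts minimality, and proves the claim.

\smallskip
{\it Step 3: The connected part.} Lift a homogeneous base of each
$\LL_j/\LL_{j-1}$ to homogeneous elements of $\LL_j$, and give them weight $j$.
Together they form a base of $\LL$. The matrix entries are $q$-polynomials in
this base, so it defines a closed embedding of $H^\circ$ in an affine space.
The image satisfies no nonzero $q$-polynomial, so it is the whole space, by
Proposition~\ref{qpol}. By the same proposition, $H_j^\circ$ is the zero set of
$\LL_{j-1}$, which is generated by the base elements of weight less than $j$.
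\end{proof}

\subsection{Closing under multiplication}

Call the functions $y_i^{q^j}$, for $0\le j<[E_i:F]$, {\bf monomials}, and give
$y_i^{q^j}$ the weight of $y_i$. For $F$ infinite, the monomials are just the
$y_i$. Monomials are homogeneous. They form a $K$-base of the space of regular
$F$-linear functions on $J$, as one sees on each factor $E_i$. There may be
infinitely many of them, but finitely many suffice.

\begin{lem}\label{finite}
There is a finite set $\{x_1,\dots,x_d\}$ of monomials, containing all the
$y_i$, such that
\begin{equation}\label{struct}
x_s(ab)=\sum_{t,t'=1}^dc^s_{tt'}\,x_t(a)\,x_{t'}(b)\qquad(a,b\in J)
\end{equation}
for suitable $c^s_{tt'}\in K$. Let $x_t$ have weight $w_t$ and degree
$(\chi_t,\chi'_t)$. If $c^s_{tt'}\ne0$, then
\begin{equation}\label{compat}
w_s\ge w_t+w_{t'},\qquad\chi_s=\chi_t,\qquad\chi'_t=\chi_{t'},\qquad
\chi'_{t'}=\chi'_s.
\end{equation}
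\end{lem}

\begin{proof}
For any monomial $x$, the function $x(ab)$ is regular and $F$-bilinear. Hence
it is a unique finite linear combination of products $x'(a)x''(b)$ of
monomials. Let $a$ and $b$ range over two of the factors $E_i$, of weights $w'$
and $w''$. Then $ab\in I_{w'+w''}$, so $x(ab)=0$ if $w(x)<w'+w''$. Thus
$x'(a)x''(b)$ can occur only when $w(x)\ge w(x')+w(x'')$. The conditions on the
characters follow from uniqueness, applied to the identities
\begin{gather*}
x((\alpha a)b)=x(\alpha(ab)),\qquad x((a\alpha)b)=x(a(\alpha b)),\\
x(a(b\alpha))=x((ab)\alpha).
\end{gather*}

Now start with the $y_i$, and repeatedly adjoin the monomials occurring in the
expansions of those already chosen. Each expansion is finite and involves only
monomials of strictly smaller weight, so the process stops.
\end{proof}

\section{Binomial representations}

\begin{thm}\label{main}
Suppose $J$ has a split filtration of length $\ell$. Then $A$ has a binomial
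representation, which is an isomorphism of varieties onto its image, and whose
branches have length at most $\ell$.

More precisely, there are rectangular matrices $Y_1,\dots,Y_r$, ranging freely
and independently over fields $E_1,\dots,E_r$ (each $K$ or finite), such that
every block above the diagonal is $0$ or $\nu Y_i^{[q^j]}$, and every $Y_i$
itself is a block.
\end{thm}

\begin{proof}
We may assume $J\ne0$. Suppose first that $A$ is basic, and use the notation of
Lemma~\ref{finite}. Let $N$ be the $K$-algebra with base $b_1,\dots,b_d$ and
product $b_tb_{t'}=\sum_sc^s_{tt'}b_s$. By \eqref{struct}, the map
\[
\xi\colon J\to N,\qquad \xi(a)=\sum_tx_t(a)b_t,
\]
is multiplicative. Its image spans $N$, since the $x_t$ are linearly
independent, so $N$ is associative. By \eqref{compat}, the weights satisfy
\eqref{wt}. Take $V,h,\pi$ from Theorem~\ref{core}, with $C=\Theta=K$.

Let $\Omega$ be the finite set of characters consisting of the $k$ projections
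$\alpha\mapsto\alpha_u$, together with all the $\chi_t$ and $\chi'_t$. Define
maps from $N$ and $S$ to $\M_V(K)\otimes\M_\Omega(K)$ by
\[
\psi(b_t)=\pi(b_t)\otimes e_{\chi_t,\chi'_t},\qquad
\Delta(\alpha)=1\otimes\sum_{\chi\in\Omega}\chi(\alpha)e_{\chi,\chi}.
\]
By \eqref{compat}, the product $b_tb_{t'}$ is zero unless $\chi'_t=\chi_{t'}$,
and it involves only those $b_s$ with $(\chi_s,\chi'_s)=(\chi_t,\chi'_{t'})$.
Hence $\psi$ is a homomorphism. Homogeneity of the $x_t$ gives
$\Delta(\alpha)\psi(\xi(a))\Delta(\beta)=\psi(\xi(\alpha a\beta))$. Therefore
\[
\rho(\alpha+a)=\Delta(\alpha)+\psi(\xi(a))\qquad(\alpha\in S,\ a\in J)
\]
is a representation of $A$.

Order the indices $(v,\chi)$ by increasing $h(v)$. All weights are positive, so
by Theorem~\ref{core}(iii) every arrow strictly increases $h$. Thus $\rho(J)$
is strictly upper triangular, and no path has more than $\ell$ arrows. By parts
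(i) and (ii) of that theorem, each entry above the diagonal is $0$ or
$\nu y_i^{q^j}$, and each $y_i$ is an entry. Each $\alpha_u$ is a diagonal
entry. By Proposition~\ref{coord}, we conclude that $\rho$ has a regular
inverse on its image.

For each $i$, fix one position carrying $y_i$. Then $\rho(J)$ is defined by the
following relations: the zero entries vanish; every other entry is glued to the
appropriate fixed position; and, for $E_i$ finite, the entry $\lambda$ in the
$i$-th fixed position satisfies $\lambda^{|E_i|}=\lambda$. All of these have
the form \eqref{glue}.

For general $A$, let $e^u_{ij}$ be the matrix units of $S$, and put
$e_u=e^u_{11}$ and $e=\sum e_u$. The basic algebra $eAe$ is obtained by keeping
the first row and column of each block, and $(eI_je)$ is a split filtration of
its radical. The map
\[
a\longmapsto\bigl(e^u_{1i}\,a\,e^{u'}_{j1}\bigr)_{(u,i),(u',j)}
\]
identifies $A$ with the algebra of block matrices whose $(u,u')$ block is an
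arbitrary $n_u\times n_{u'}$ matrix over $e_uAe_{u'}$.

Let $\rho$ be the representation of $eAe$ constructed above. Each of its
indices belongs to the component $u$ through which its character factors. If
the indices $\mu,\mu'$ belong to $u,u'$, replace the $(\mu,\mu')$ entry by the
$n_u\times n_{u'}$ block
\[
\bigl(\rho(e^u_{1i}\,a\,e^{u'}_{j1})_{\mu\mu'}\bigr)_{i,j}.
\]
This defines a representation of $A$ with the same underlying graph. Each
coordinate $y_i$ has been replaced by a matrix $Y_i$ of independent
coordinates, so all the assertions carry over.
\end{proof}

Together with Proposition~\ref{exist}, this proves Theorem~\ref{A}.

\begin{cor}\label{all}
Every Zariski closed algebra has a binomial representation. Consequently, every
representable algebra over a field has a faithful representation whose Zariski
closure is in binomial form.
\end{cor}

\begin{rem}\label{nounit}
Algebras without $1$ are covered as well. Embed $A$ in $\M_{n+1}(K)$ with zero
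last row and column, and let $F_0$ be the closure of $F$ in $K$. Then
$A^+=F_0\cdot1\oplus A$ is closed and has the same radical as $A$. Moreover,
$A$ is the kernel of the projection of $A^+$ onto its simple component $F_0$.
When we restrict a binomial representation of $A^+$ to $A$, the vertices of
this component become zero blocks, and nothing else changes.
\end{rem}

\section{The length of the branches}

\subsection{An intrinsic description}

We start with the converse of Theorem~\ref{main}.

\begin{lem}\label{conv}
If $A$ is in binomial form and its branches have length at most $\ell$, then
$J$ has a split filtration of length $\ell$.
\end{lem}

\begin{proof}
For a matrix index $i$, let $h(i)$ be the length of the longest path ending at
the block that contains $i$. Put
\[
I_j=\{a\in J:\ a_{ii'}=0\text{ whenever }h(i')-h(i)<j\}.
\]
Arrows strictly increase $h$, and $S$ is block diagonal, so this is a
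filtration of length $\ell$.

Partition the positions above the diagonal blocks into the classes generated by
the relations \eqref{glue}. Then $J$ is a direct product $\prod_cJ_c$ of closed
groups, one for each class $c$. If one entry of an element of $J_c$ in the
class $c$ is zero, then all are. This has two consequences. First, each $I_j$
is the product of some of the $J_c$. Second, an entry gives an injective
homomorphism $J_c\to K$. If $J_c$ is infinite, then $J_c^\circ$ already maps
onto $K$, so $J_c=J_c^\circ$. Thus each $J_c$ is finite or connected, and
$I_j\cap J^\circ$ is a product of connected factors.
\end{proof}

\begin{thm}\label{length}
The number $\ell(A)$ is the least length of a split filtration of $J$. In
particular,
\[
m-1\le\ell(A)\le(m-1)^2,
\]
and $\ell(A)=m-1$ if $F$ is infinite, or if $J$ is finite or connected.
\end{thm}

\begin{proof}
A faithful representation is a bijective homomorphism of algebraic groups onto
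its image. It therefore matches closed subgroups with closed subgroups, and
connected ones with connected ones. So the first assertion follows from
Theorem~\ref{main} and Lemma~\ref{conv}. Any filtration has
$J^j\subseteq I_j$, which gives the lower bound. The rest is
Proposition~\ref{exist}.
\end{proof}

\subsection{Sharpness over finite fields}

The obstruction is that a high power of $J$ can meet $J^\circ$ in a nonzero
finite group. A split filtration must then contain a whole line through that
group.

\begin{exmpl}\label{sharp}
Let $F=\F_q$ and $r,s\ge2$. Take two paths $f_0,\dots,f_r$ and $g_0,\dots,g_s$
of matrix indices, having only the index $o=f_0=g_0$ in common. Put
\[
a=\sum_{i=1}^re_{f_{i-1},f_i},\qquad b=\sum_{i=1}^se_{g_{i-1},g_i}.
\]
Then $ab=ba=0$ and $a^{r+1}=b^{s+1}=0$. Let $H=H(r,s)$ consist of the matrices
\[
z=\sum_{i=1}^{r-1}\alpha_ia^i+\lambda a^r+(\lambda^q-\lambda)\,b
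+\sum_{i=2}^s\mu_ib^i,\qquad\alpha_i\in F,\quad\lambda,\mu_i\in K.
\]
This is a closed $F$-subspace. It contains $Fa^r$, since $\lambda^q=\lambda$
for $\lambda\in F$. Hence it contains $\sum_{i\ge2}Fa^i+\sum_{i\ge2}Kb^i$, and
so is a commutative nilpotent algebra. The component $H^\circ$ is defined by
the vanishing of the $\alpha_i$. Thus $a^r\in H^\circ$, and
\begin{equation}\label{power}
z^s=\bigl(\lambda(z)^q-\lambda(z)\bigr)^s\,b^s\qquad(z\in H^\circ).
\end{equation}

Now let $m\ge3$, take $r=s=m-1$, and put $A=F\cdot1\oplus H$. Its radical $H$
has index of nilpotence $m$. Let $(I_j)$ be any split filtration. The connected
group $I_r\cap H^\circ$ contains $a^r$. Its image under $\lambda$ is therefore
a nonzero closed connected subgroup of $K$, that is, $K$ itself. So $I_r$
contains some $z\in H^\circ$ with $\lambda(z)\notin F$. By \eqref{power}, we
have $0\ne z^s\in I_{rs}$. Hence $\ell(A)=(m-1)^2$.

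For $m\le2$ the two bounds in Theorem~\ref{length} coincide, and are attained
by $F$ and by $F[\lambda]/\langle\lambda^2\rangle$. This completes the proof of
Theorem~\ref{B}.
\end{exmpl}

\subsection{Arbitrary embeddings}\label{ss:abstract}

One might hope to shorten the branches by means of an embedding which is not
regular, since this can change the Zariski closure. We show that the growth
remains quadratic.

\begin{prop}\label{abstract}
Let $F$ be finite, and let $m\ge6$ be even. There is a Zariski closed algebra
$A$, whose radical has index of nilpotence $m$, with the following property.
Let $K'\supseteq F$ be algebraically closed, and let
$\rho\colon A\to\M_{n'}(K')$ be any injective homomorphism of unital
$F$-algebras. If the closure $A'$ of $\rho(A)$ is in binomial form, then its
full quiver has a branch of length at least $\frac12(m-2)^2+1$.
\end{prop}

\begin{proof}
Put $s=(m-2)/2$ and $r=2s$, and take $H=H(r,s)$ as in Example~\ref{sharp}. Let
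$e$ be the identity matrix on the indices $f_i$ and $g_i$. Adjoin new indices
$v_0,\dots,v_s$, $v'_1,\dots,v'_s$ and $\omega$, and define
\begin{align*}
\delta(\lambda)&=\lambda\sum_{i=0}^se_{v_i,v_i}
+\lambda^q\sum_{i=1}^se_{v'_i,v'_i}\qquad(\lambda\in K),\\
c&=e_{o,v_0}+\sum_{i=1}^s(e_{g_{i-1},v'_i}+e_{g_{i-1},v_i}),\\
c'&=e_{v_0,f_r}+\sum_{i=1}^s(e_{v'_i,g_i}-e_{v_i,g_i}).
\end{align*}
Then
\begin{equation}\label{cdc}
c\,\delta(\lambda)\,c'=\lambda a^r+(\lambda^q-\lambda)b\in H.
\end{equation}
Put $y=e_{f_r,\omega}$ and $y'=e_{g_s,\omega}$. Let $A$ be the closure of the
algebra generated by $Fe$, $\delta(K)$, $Ke_{\omega,\omega}$, $H$, $c$, $c'$,
$y$ and $y'$. The underlying graph has no cycles, its longest path has
$r+1=2s+1$ arrows, and $a^ry\ne0$. So the radical has index of nilpotence $m$.
By \eqref{cdc}, we have $eAe=Fe+H$. For $z\in H^\circ$, using \eqref{power},
\begin{equation}\label{test}
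zy=\lambda(z)\,e_{o,\omega},\qquad
z^sy'=\bigl(\lambda(z)^q-\lambda(z)\bigr)^s\,e_{o,\omega}.
\end{equation}

Let $J'$ be the radical of $A'$. It contains the closure of $\rho(J)$, which is
a nilpotent ideal. If the longest branch has length $\ell$, then by
Lemma~\ref{conv} there is a split filtration $(I_j)$ of $J'$ of length $\ell$.

Let $Z$ be the closure of the ring $\rho(\delta(K))$. The preimage of $Z^\circ$
in the infinite field $K$ is an ideal of finite index, hence all of $K$. So $Z$
is connected. The element $\rho(a)^r=\rho(c\,\delta(1)\,c')$ lies in the
connected group $\rho(c)Z\rho(c')\subseteq J'$, and also in $I_r$. Thus it
belongs to the closed connected group
\[
W=\rho(e)\,\bigl(I_r\cap(J')^\circ\bigr)\,\rho(e)\subseteq I_r.
\]
Now $W$ lies in the closure of $\rho(eAe)$, and $H^\circ$ has finite index in
$eAe$. Since $W$ is connected, it lies in the closure of $\rho(H^\circ)$.

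The right multiplications by the $\rho(\mu e_{\omega,\omega})$, for $\mu\in K$,
commute and preserve the nonzero $K'$-space spanned by $\rho(Ke_{o,\omega})$.
They have a common eigenvector in the dual space. Normalizing it and extending
it linearly, we obtain a $K'$-linear function $\phi$ on $\M_{n'}(K')$ and a
field embedding $\iota\colon K\to K'$ such that
$\phi(\rho(\mu e_{o,\omega}))=\iota(\mu)$ for all $\mu\in K$.

Put $\theta(B)=\phi(B\rho(y))$. By \eqref{test}, the polynomial identity
\[
\phi\bigl(B^s\rho(y')\bigr)=\bigl(\theta(B)^q-\theta(B)\bigr)^s
\]
holds for $B\in\rho(H^\circ)$, and hence for $B\in W$. Since $W$ is connected
and $\theta(\rho(a)^r)=1$, we have $\theta(W)=K'$. Choose $B\in W$ with
$\theta(B)\notin F$. Then $0\ne B^s\rho(y')\in I_{rs+1}$, and so
$\ell\ge rs+1=\frac12(m-2)^2+1$.
\end{proof}

\section{The degree and the scaling factors}

In this section $F$ is infinite, so that $A$ is a finite dimensional
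$K$-algebra. The construction in Theorem~\ref{main} then applies to any
Wedderburn decomposition of $A$, and to any base of $eJe$ that is compatible
with the Peirce decomposition and with the powers of the radical.

\subsection{The degree}

\begin{thm}\label{degree}
The algebra $A$ has a binomial representation of degree at most
$100\,m^2(\dim_KA)^9$ whose longest branch has length $m-1$.

On the other hand, for each $d$ divisible by $3$, there is a local algebra with
$\dim_KJ=d$ and $J^3=0$, all of whose binomial representations have degree at
least $\frac4{27}d^2-d$.
\end{thm}

\begin{proof}
Apply Theorem~\ref{main} to the filtration $I_j=J^j$. The algebra $N$ in its
proof is $eJe$, whose dimension is less than $\dim_KA$, and $\Omega$ consists
of the $k$ projections. The degree obtained is $|V|\sum n_u$, so the upper
bound follows from Theorem~\ref{core}.

For the lower bound, let $A=K\oplus J$ have a binomial representation $\rho$ of
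degree $n$. The relations \eqref{glue} are now linear. So $J$ has coordinates
$x_1,\dots,x_d$ such that each entry of $\rho|_J$ is a multiple of some $x_t$,
and each $x_s$ is an entry $\rho_{ij}$. The expansion
$x_s(ab)=\sum_l\rho_{il}(a)\rho_{lj}(b)$ has at most $n$ terms. Hence $J$ has a
base with at most $dn$ nonzero structure constants.

The multiplications on $K^d$ which admit such a base lie in a finite union of
images of $\operatorname{GL}_d(K)\times K^{dn}$, and so in a set of dimension
at most $d^2+dn$. Now write $K^d=J_1\oplus J_2$, with dimensions $2d/3$ and
$d/3$. Any bilinear map $J_1\times J_1\to J_2$, extended by zero, is an
associative multiplication with $J^3=0$. These maps form a space of dimension
$\frac4{27}d^3$. Therefore one of them requires $d^2+dn\ge\frac4{27}d^3$.
\end{proof}

\subsection{Identical gluing}

Let $k_0$ be the prime field of $K$. A {\bf split form} of $A$ over $k_0$ is a
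$k_0$-algebra $A_0$ such that $A\cong A_0\otimes_{k_0}K$ and $A_0/\Rad A_0$ is
a product of matrix algebras over $k_0$.

\begin{thm}\label{signs}
The following are equivalent:
\begin{enumerate}
\item[(i)] $A$ has a split form over $k_0$.
\item[(ii)] $A$ has a binomial representation with all scaling factors in
$k_0$.
\item[(iii)] $A$ has a binomial representation whose longest branch has length
$m-1$, and whose scaling factors all equal $1$ in positive characteristic, and
$\pm1$ in characteristic $0$.
\end{enumerate}
\end{thm}

\begin{proof}
(i)$\Rightarrow$(iii). By Wedderburn's Principal Theorem for $A_0$, we can
choose the matrix units of $S$ and the base of $eJe$ inside $A_0$. The
structure constants then lie in $k_0$. In characteristic $0$, multiplying the
base by a common denominator makes them integers. Apply Theorem~\ref{core} with
$(C,\Theta)=(\F_p,\{0,1\})$ or $(\Z,\{0,\pm1\})$, extend scalars to $K$, and
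continue as in the proof of Theorem~\ref{main}.

(iii)$\Rightarrow$(ii) is clear.

(ii)$\Rightarrow$(i). The image of $A$ is defined by linear equations over
$k_0$. Its elements with entries in $k_0$ thus constitute a $k_0$-form, whose
quotient by its radical is $\prod\M_{n_u}(k_0)$.
\end{proof}

\begin{exmpl}
The signs cannot be removed in characteristic $0$. Let $A$ be the Grassmann
algebra on two generators, and suppose it has a binomial representation with
all scaling factors equal to $1$. Then $J$ is spanned by $0$--$1$ matrices. Any
two of these satisfy $ab+ba=0$, which forces $ab=0$, since the entries of both
products are nonnegative integers. This contradicts $J^2\ne0$.
\end{exmpl}

\end{document}
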